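\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Sharp position of the front for KPP bulk-surface systems\\ in a general cylindrical domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider KPP bulk-surface systems with heterogeneous coefficients in a cylinder of arbitrary section, whose spreading speed $c^*$ was determined by Bogosel, Giletti and Tellini. We prove that solutions with compactly supported data converge to a single travelling wave, located at
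\[
c^*t-\frac{3}{2\alpha^*}\log t+x_\infty-\frac{B_1}{\sqrt t}+B_2\frac{\log t}{t}+O\Big(\frac1t\Big).
\]
The constants $\alpha^*,B_1,B_2$ are explicit in terms of a principal eigenvalue. For general bounded data, we find the necessary and sufficient decay condition for each of the three corrections to $c^*t$. The results apply in particular to the scalar KPP equation, where they prove the expansion predicted by Berestycki, Brunet and Derrida under the optimal third moment condition.
\end{abstract}

\section{Introduction}

This paper deals with the large time behaviour of the system
\begin{equation}\label{eq:evol}
\left\{
\begin{array}{ll}
\partial_t v=d\Delta v+f(y,v), & t>0,\ (x,y)\in\R\times\omega,\\[2pt]
d\,\partial_n v=\kappa(y)(\mu u-\nu v), & t>0,\ (x,y)\in\R\times\partial\omega,\\[2pt]
\partial_t u=D\Delta u+g(y,u)+\kappa(y)(\nu v-\mu u),\quad & t>0,\ (x,y)\in\R\times\partial\omega,
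\end{array}\right.
\end{equation}
in the framework of Bogosel, Giletti and Tellini~\cite{BGT}. The section $\omega\subset\R^N$ is a smooth bounded domain and $d,D,\mu,\nu$ are positive constants. The functions $f,g,\kappa$ are $C^{1,r}$ up to the boundary, with $0<r<1$, and
\begin{equation}\label{eq:KPP}
\begin{gathered}
f(\cdot,0)\equiv0,\quad g(\cdot,0)\equiv0,\qquad f(\cdot,s)\le0\ \text{ and }\ g(\cdot,s)\le0\ \text{ for large } s,\\
s\mapsto f(y,s)/s\ \text{ is decreasing},\qquad s\mapsto g(y,s)/s\ \text{ is nonincreasing}.
\end{gathered}
\end{equation}
We take $\kappa\ge0$, not identically zero on any component of $\partial\omega$. This is implicit in~\cite{BGT}, since otherwise a component decouples. The initial datum $(u_0,v_0)$ is continuous, bounded, nonnegative and nontrivial.

Here $v$ is the density of a population in the bulk of the cylinder. It exchanges individuals with a population $u$ that lives on the surface and diffuses there at its own rate. Such couplings go back to the road-field model of Berestycki, Roquejoffre and Rossi~\cite{BRR}. The spreading speed was obtained in~\cite{RTV} for circular cylinders with constant coefficients, and in~\cite{BGT} for the general system~\eqref{eq:evol}. The latter result places the front at $c^*t+o(t)$. Our aim is to reduce this error to $O(1/t)$, and to determine exactly which initial data allow it.

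Let us recall what is known for the equation $v_t=v_{xx}+v-v^2$. Bramson~\cite{Bramson} proved that $v$ converges to a wave located at $2t-\frac32\log t+x_\infty$ if and only if $\int_0^\infty xe^xv_0<\infty$; see~\cite{HNRR13,NRR17} for PDE proofs with steep data. Ebert and van Saarloos~\cite{EvS} predicted the next term, $-3\sqrt{\pi/t}$. Berestycki, Brunet and Derrida~\cite{BBD17,BBD18} predicted the following one, $\frac98(5-6\log2)\frac{\log t}{t}$. These terms were established by Nolen, Roquejoffre and Ryzhik~\cite{NRR19} and by Graham~\cite{Graham}, respectively, for this particular nonlinearity and for compact perturbations of a step function. The formal analysis of~\cite{BBD17} indicates that finiteness of $\int x^2e^xv_0$, respectively $\int x^3e^xv_0$, should be enough. Brunet~\cite{Brunet} states this as a conjecture for general nonlinearities, and observes that the third moment is necessary for the full expansion. Related results for a linear model are in~\cite{BBHR}.

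Less is known in heterogeneous media and for systems. The logarithmic delay has been obtained with an $O(1)$ error in periodic media~\cite{HNRR16}, for the cane toads equation in a strip~\cite{BHR}, and recently for a transport problem related to the road-field model~\cite{FRZ}. Convergence to a wave is known for systems associated with multitype branching Brownian motion~\cite{HRS}; see also~\cite{AS} for higher order equations. We are not aware of any result beyond the speed for the position of the front of~\eqref{eq:evol}, nor of a proof of the vanishing corrections for a heterogeneous reaction-diffusion problem.

\paragraph{Plan of the paper and summary of the main results.}
Section~\ref{sec:prelim} contains our main result, Theorem~\ref{th:main}, and its consequence for the scalar equation. We also estimate there the linearized semigroup and construct the critical wave. In Section~\ref{sec:conv} we prove convergence to this wave under the optimal first moment condition. In Section~\ref{sec:fine} we reduce the accuracy of a trial position to the size of one scalar function of time (Proposition~\ref{prop:criterion}), and we deduce the two vanishing corrections.

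We never solve a Dirichlet problem in a moving frame. Instead, we treat the nonlinearity as a sink in Duhamel's formula on the whole cylinder, and we subtract the values of the solution at two points symmetric about the front. Several ingredients come from earlier work. The comparison with waves up to a distance $t^\gamma$ is from~\cite{HNRR13,NRR17}. Fourier estimates on odd data replace a Dirichlet kernel in~\cite{BFRZ}. The Laplace identity~\eqref{eq:magic} and the analysis of its singularities, which gives the value of $B_2$, are adapted from~\cite{BBD17,BBD18,Brunet}.

\section{Preliminaries: the dispersion relation and the critical wave}\label{sec:prelim}

Let $E$ be the disjoint union of $\partial\omega$ and $\overline\omega$. We regard $w=(u,v)$ as one function on $\R\times E$, and we set $a=D$ on $\partial\omega$ and $a=d$ on $\overline\omega$. The operator
\[
\mathcal L(U,V)=\big(D\Delta_yU+\partial_ug(y,0)U+\kappa(\nu V-\mu U),\ d\Delta_yV+\partial_vf(y,0)V\big),
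\]
with the condition $d\,\partial_nV=\kappa(\mu U-\nu V)$, is self-adjoint for the measure $\mu\,dS\oplus\nu\,dy$. System~\eqref{eq:evol} becomes
\[
w_t=aw_{xx}+\mathcal Lw-q(y,w)w .
\]
By~\eqref{eq:KPP}, $q\ge0$ is nondecreasing in $w$, and $0\le\partial_w(qw)\le Cw^r$ for bounded $w\ge0$. As in~\cite{BGT}, $-\Lambda(\alpha)$ denotes the largest eigenvalue of $\mathcal L+\alpha^2a$. It is simple, with a positive eigenfunction. We assume throughout that $\Lambda(0)<0$, since otherwise solutions go extinct~\cite{BGT}.

\begin{theo}[{\cite[Section 2]{BGT}}]\label{th:BGT}
System~\eqref{eq:evol} is well posed, satisfies the comparison principle, and has a unique positive steady state $W^*(y)$. The minimum $c^*=\min_{\alpha>0}(-\Lambda(\alpha)/\alpha)>0$ is attained at a single point $\alpha^*$, and $\Lambda''(\alpha^*)<0$. For compactly supported data, $w\to W^*$ uniformly in $|x|\le ct$ if $c<c^*$, and $w\to0$ uniformly in $|x|\ge ct$ if $c>c^*$.
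\end{theo}

From now on we write $c=c^*$ and $\alpha=\alpha^*$. We set $\sigma=-\Lambda''(\alpha)/2$, $\sigma_3=-\Lambda'''(\alpha)/6$ and
\[
X_0(t)=ct-\frac3{2\alpha}\log t,\qquad B_1=\frac{3\sqrt\pi}{\alpha^2\sqrt\sigma},\qquad B_2=\frac{9}{8\alpha^3\sigma}\Big(5-6\log2+\frac{\alpha\sigma_3}{\sigma}\Big).
\]
The tail of the datum is measured by
\[
\I(x)=e^{\alpha x}\Big(\int_{\partial\omega}u_0(x,\cdot)+\int_\omega v_0(x,\cdot)\Big).
\]

\begin{theo}\label{th:main}
System~\eqref{eq:evol} has a travelling wave $\Phi(x-ct,y)$, with $\partial_x\Phi<0$, $\Phi(-\infty,\cdot)=W^*$ and $\Phi(+\infty,\cdot)=0$, for which the following holds. Let $w$ be any solution. Fix $y_0\in E$ and $0<\ell<W^*(y_0)$, and let $X(t)=\sup\{x: w(t,x,y_0)\ge\ell\}$.
\begin{enumerate}[label=(\roman*)]
\item There is $x_0\in\R$ such that $X(t)=X_0(t)+x_0+o(1)$ if and only if $\int_0^\infty x\,\I(x)\,dx<\infty$. In that case there is $x_\infty\in\R$ such that
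\[
\lim_{t\to\infty}\ \sup_{x\ge0,\,y\in E}\big|w(t,x,y)-\Phi(x-X_0(t)-x_\infty,y)\big|=0 .
\]
Otherwise $X(t)-X_0(t)\to+\infty$.
\item There is $x_0$ such that $X(t)=X_0(t)+x_0-B_1t^{-1/2}+o(t^{-1/2})$ if and only if $\int_L^\infty x\,\I(x)\,dx=o(1/L)$ as $L\to\infty$.
\item There is $x_0$ such that
\[
X(t)=X_0(t)+x_0-\frac{B_1}{\sqrt t}+B_2\frac{\log t}t+O\Big(\frac1t\Big)
\]
if and only if $\int_0^\infty x^3\,\I(x)\,dx<\infty$. In that case, for every $L$, uniformly in $x\ge X_0(t)-L$ and $y\in E$,
\[
w(t,x,y)=\Phi\Big(x-X_0(t)-x_\infty+\frac{B_1}{\sqrt t}-B_2\frac{\log t}t,\,y\Big)+O\Big(\frac1t\Big).
\]
\end{enumerate}
\end{theo}

The compactly supported data of Theorem~\ref{th:BGT} satisfy all three conditions, in both directions of the axis. The error in (iii) is optimal, because replacing $w(t)$ by $w(t+1)$ changes the expansion by a constant and by $-3/(2\alpha t)+o(1/t)$.

If $d=D=\mu=\nu=1$ and $f=g$ does not depend on $y$, then~\eqref{eq:evol} has solutions $u=v=w(t,x)$. This gives the following particular case.

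\begin{cor}\label{cor:scalar}
Let $f\in C^{1,r}$ satisfy~\eqref{eq:KPP} and $f'(0)=1$. Then Theorem~\ref{th:main} holds for $w_t=w_{xx}+f(w)$, with $c=2$, $\alpha=1$, $B_1=3\sqrt\pi$, $B_2=\frac98(5-6\log2)$ and $\I=e^xw_0$.
\end{cor}

\begin{rmk}
Part (i) of the corollary is due to Bramson. Part (iii) proves the conjecture stated in~\cite{Brunet} when $f$ is $C^{1,r}$ and $f(w)/w$ is decreasing; we do not treat the other KPP nonlinearities allowed there. By part (ii), a finite second moment suffices for the term in $t^{-1/2}$ but is not quite necessary, as $\I\sim x^{-3}/\log x$ shows. This distinction was anticipated in~\cite{BBD17}.
\end{rmk}

We use the comparison principle, and its strong form, also for linear equations with bounded potentials and on domains $\{x_-(t)<x<x_+(t)\}\times E$ with ordered data at the ends. The usual proof, based on Hopf's lemma~\cite{BRR}, is unchanged. Local regularity follows by applying the scalar estimates to the two components in turn.

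\subsection{The system in the moving frame}

Let $\phi$ be the positive eigenfunction of $\mathcal L+\alpha^2a$, normalized so that $m=\phi^2(\mu\,dS\oplus\nu\,dy)$ is a probability measure on $E$. We write $\av h=\int_\R\int_Eh\,dm\,dz$. Setting $z=x-ct$ and $w=e^{-\alpha z}\phi(y)\,p(t,z,y)$, we get
\begin{equation}\label{eq:p}
p_t=\A p-S,\qquad S=q(y,w)p,\qquad \A=a\partial_z^2+b\partial_z+\G ,
\end{equation}
where $b=c-2\alpha a$ and $\G=\phi^{-1}(\mathcal L+\alpha^2a-c\alpha)\phi$. The operator $\G$ is self-adjoint in $L^2(m)$ and generates a Markov semigroup with a spectral gap. The adjoint $\A^*$ is obtained by changing $b$ into $-b$.

For $\lambda\in\mathbb C$ near $0$, the operator $\G+a\lambda^2-b\lambda$ has the simple leading eigenvalue
\[
\theta(\lambda)=-\Lambda(\alpha+\lambda)-c(\alpha+\lambda)=\sigma\lambda^2+\sigma_3\lambda^3+\dots
\]
Its eigenfunction $\psi_\lambda=1-\lambda\chi+O(\lambda^2)$, normalized by $\int\psi_\lambda^2\,dm=1$, is analytic in $\lambda$~\cite[Chapter VII]{Kato}, with values in $C(E)$ by elliptic regularity. Thus
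\begin{equation}\label{eq:modes}
\begin{gathered}
\A(e^{-\lambda z}\psi_\lambda)=\theta(\lambda)e^{-\lambda z}\psi_\lambda,\qquad \A^*(e^{-\lambda z}\psi_{-\lambda})=\theta(-\lambda)e^{-\lambda z}\psi_{-\lambda},\\
\A(z+\chi)=\A^*(z-\chi)=0 .
\end{gathered}
\end{equation}
We fix a small $\delta\in(0,r\alpha/4]$ such that $\delta\max\{d,D\}\le c/4$ and $\theta(\delta)>0$.

\subsection{Some properties of the linear semigroup}

For $\beta\in\R$ and $\xi\ge1$ we define
\begin{gather*}
\Df_\xi^\beta h(y)=h(\beta-\chi(y)+\xi,y)-h(\beta-\chi(y)-\xi,y),\\
|h|_\beta=\av{(1+|z-\beta|)|h|},\qquad \|h\|_\beta=|h|_\beta+\sup|h| .
\end{gather*}
For a small fixed $k_0>0$, we also define
\[
J^\beta_\tau h=\av{j_\tau(z-\beta,y)h},\qquad j_\tau(\zeta,y)=-\frac1\pi\int_{-k_0}^{k_0}k\,\mathrm{Im}\big(e^{-ik\zeta+\tau\theta(-ik)}\psi_{-ik}(y)\big)\,dk .
\]
By~\eqref{eq:modes}, $J^\beta_\tau e^{s\A}=J^\beta_{\tau+s}$. Let $c_\sigma=1/(2\sqrt\pi\,\sigma^{3/2})$ and $\chi_0=3\sigma_3/(2\sigma)$.

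\begin{lem}\label{lem:kernel}
For $\tau\le1$, both $\Df^\beta_\xi e^{\tau\A}h$ and $J^\beta_\tau h$ are $O(\|h\|_\beta)$. For $\tau\ge1$,
\begin{align}
|\Df^\beta_\xi e^{\tau\A}h|&\le C\min\{\tau^{-1},\xi\tau^{-3/2}\}\,|h|_\beta,\label{eq:K1}\\
|\Df^\beta_\xi e^{\tau\A}h-\xi J^\beta_\tau h|&\le C\xi^3\tau^{-5/2}\,|h|_\beta,\label{eq:K2}
\end{align}
and
\begin{equation}\label{eq:K3}
j_\tau=c_\sigma\tau^{-3/2}\big(\zeta-\chi(y)-\chi_0+\rho_\tau\big),\qquad \rho_\tau=-\zeta\big(1-e^{-\zeta^2/4\sigma\tau}\big)+\tilde\rho_\tau .
\end{equation}
Here, with $\varpi=\min\{1,(1+\zeta^2)/\tau\}$,
\begin{equation}\label{eq:K4}
|\tilde\rho_\tau|\le C\varpi,\qquad |\tilde\rho_\tau-\mathcal P(\zeta,y)/\tau|\le C\varpi(1+\zeta^2)/\tau ,
\end{equation}
where $\mathcal P$ is a polynomial of degree at most two in $\zeta$ with bounded coefficients.
\end{lem}

\begin{proof}
The first statement follows from the maximum principle and the boundedness of $j_\tau$. Let $\tau\ge1$, and let $T_\tau(k;y,y')$ be the kernel, with respect to $m$, of $\exp\tau(\G-ak^2+ibk)$. By Trotter's formula this semigroup is dominated by $e^{-\min\{d,D\}k^2\tau}e^{\tau\G}$. The form domain of $\G$ is $H^1(\partial\omega)\times H^1(\omega)$, so Sobolev's inequality shows that $e^{s\G}$ maps $L^1$ to $L^\infty$ for $s>0$~\cite[Chapter 2]{Davies}. Hence
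\begin{equation}\label{eq:T}
|T_\tau|\le Ce^{-\min\{d,D\}k^2\tau},\qquad T_\tau=e^{\tau\theta(-ik)}\psi_{-ik}(y)\psi_{-ik}(y')+O(e^{-\tau/C})\quad\text{for }|k|\le k_0 .
\end{equation}
The second estimate is the $L^2$ spectral decomposition, composed on both sides with the smoothing over a time $1/3$. Fourier inversion shows that $\Df^\beta_\xi e^{\tau\A}h(y)$ is the integral of $h(z,y')$ against
\[
-\frac1\pi\int_\R\sin(k\xi)\,\mathrm{Im}\big(e^{-ik\zeta}e^{-ik\chi(y)}T_\tau(k;y,y')\big)\,dk,\qquad\zeta=z-\beta .
\]
For $|k|\le k_0$, Taylor's formula gives real polynomials $\mathfrak p_j$ in $\tau k^2$, with bounded coefficients depending on $y'$, such that $\mathfrak p_1=\chi(y')+\sigma_3\tau k^2$ and
\begin{multline}\label{eq:Im}
-\mathrm{Im}\big(e^{-ik\zeta+\tau\theta(-ik)}\psi_{-ik}(y')\big)\\
=e^{-\sigma\tau k^2}\big[(1-k^2\mathfrak p_2+k^4\mathfrak p_4)\sin k\zeta-(k\mathfrak p_1-k^3\mathfrak p_3)\cos k\zeta\big]+O(|k|^5e^{-\sigma\tau k^2/4}).
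\end{multline}
This is $O(|k|(1+|\zeta|)e^{-\sigma\tau k^2/4})$. The factor $e^{-ik\chi(y)}\psi_{-ik}(y)$ equals $1+O(k^2)$ and has imaginary part $O(|k|^3)$. So~\eqref{eq:K1} follows from $|\sin k\xi|\le\min\{1,|k|\xi\}$, and~\eqref{eq:K2} from $|\sin k\xi-k\xi|\le|k\xi|^3$.

Now multiply~\eqref{eq:Im} by $k/\pi$ and integrate. Extending the integral to $\R$ costs an exponentially small error. The term $e^{-\sigma\tau k^2}\sin k\zeta$ gives exactly $c_\sigma\tau^{-3/2}\zeta e^{-\zeta^2/4\sigma\tau}$. The term in $\mathfrak p_1$, with the cosine replaced by $1$, gives $-c_\sigma\tau^{-3/2}(\chi+\chi_0)$. The first bound in~\eqref{eq:K4} follows from $|\sin s|\le\min\{1,|s|\}$ and $|1-\cos s|\le2\min\{1,s^2\}$. The second follows from $\sin s=s+O(|s|\min\{1,s^2\})$ and $\cos s=1-s^2/2+O(s^2\min\{1,s^2\})$.
\end{proof}

We will often use that the time integral of the bound~\eqref{eq:K1} is $O(\log2\xi)$.

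\subsection{The critical wave}

\begin{prop}\label{prop:wave}
There is a wave $\Phi$ of speed $c$, with $\Phi_z<0$ and $\Phi(-\infty,\cdot)=W^*$, such that $H=e^{\alpha z}\Phi/\phi$ and $\Sigma=\A H=q(y,\Phi)H$ satisfy
\[
H=z_++O(1),\qquad |H_z|\le CH,\qquad |\Sigma|+|\Sigma_z|\le Ce^{-\delta|z|},\qquad\av\Sigma=\sigma .
\]
Moreover, $P_\beta=e^{\alpha\beta}H(z-\beta,y)$ and $\Sigma_\beta=e^{\alpha\beta}\Sigma(z-\beta,y)$ satisfy
\begin{equation}\label{eq:slope}
\Df^\beta_\xi P_\beta=\xi e^{\alpha\beta}-\int_0^\infty\Df^\beta_\xi e^{\tau\A}\Sigma_\beta\,d\tau .
\end{equation}
\end{prop}

Note that $P_\beta$ is the stationary solution of~\eqref{eq:p} corresponding to $\Phi(z-\beta,y)$.

\begin{proof}
Let $z_0=\max|\chi|+1/\alpha$. Choose $K$ so that $w_1=Ke^{-\alpha z}\phi\,(z+\chi)$ exceeds $W^*$ at $z=z_0$. Let $\overline w=W^*$ for $z\le z_0$ and $\overline w=\min\{W^*,w_1\}$ for $z\ge z_0$. This function is nonincreasing in $z$. In the moving frame, the solution issued from $\overline w$ stays below $W^*$, and below $w_1$ on $z\ge z_0$. It therefore decreases in time to a stationary solution $\Phi$, which is nonincreasing in $z$.

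Next let $\underline p=K(z+\chi-L+e^{-\delta z}\psi_\delta)$ with $L\ge\max\psi_\delta$, so that $\A\underline p=K\theta(\delta)e^{-\delta z}\psi_\delta$. Where $\underline p>0$ and $z\ge z_0$, its sink is at most $Cz^{1+r}e^{-r\alpha z}$, with $C$ independent of $L$. Hence, for some $z_1$ independent of $L$, $\underline p$ is a subsolution on $\{z\ge z_1,\ \underline p>0\}$, and $w_1\le W^*$ on $z\ge z_1$. Take $L$ so large that $\underline p<0$ at $z_1$. Comparison gives $\underline p\le H\le K(z+\chi)$ for $z\ge z_1$. A translation of $\Phi$ now yields $H=z_++O(1)$.

The limit $\Phi(-\infty,\cdot)$ is a positive steady state, so it is $W^*$. The strong maximum principle gives $\Phi_z<0$. Local estimates give the bounds on $H_z$, $\Sigma$ and $\Sigma_z$, and show that $\Phi_z/\Phi\to0$ as $z\to-\infty$. By~\eqref{eq:modes},
\[
\av{e^{-\lambda z}\psi_{-\lambda}\Sigma}=\theta(-\lambda)\av{e^{-\lambda z}\psi_{-\lambda}H}\longrightarrow\sigma\qquad\text{as }\lambda\downarrow0 .
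\]

The function $h=H-z-\chi$ solves $\A h=\Sigma$, and is bounded on $z\ge0$ together with its derivatives. Multiplying by $h$ and using $\G\le0$, we find $h_z\in L^2(\{z>0\})$. By uniform continuity, $H_z\to1$ as $z\to+\infty$. Thus $\tilde h=H(\cdot+\xi,\cdot)-H(\cdot-\xi,\cdot)$ is bounded, with limits $0$ at $-\infty$ and $2\xi$ at $+\infty$. By~\eqref{eq:T}, $e^{\tau\A}e^{ikz/\sqrt\tau}\to e^{-\sigma k^2}$ pointwise. L\'evy's continuity theorem then gives $e^{\tau\A}\tilde h\to\xi$ pointwise. Letting $\tau\to\infty$ in $\tilde h=e^{\tau\A}\tilde h-\int_0^\tau e^{s\A}\A\tilde h\,ds$ proves~\eqref{eq:slope}.
\end{proof}

\section{Convergence to the critical wave}\label{sec:conv}

Large multiples of $W^*$ are supersolutions, so $w$ and $q$ are bounded and $p\le Ce^{\alpha z}$.

We first reduce to the case of a bounded $p_0=p(0)$. For $t\ge1$ let $\varphi_t(z)=z_+\min\{1,z^2/t\}$. With $\mathcal T(L)=\int_L^\infty x\,\I(x)\,dx$, we have
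\[
\mathcal T(\sqrt t)\le\int_0^\infty\varphi_t\,\I\,dx=\frac2t\int_0^{\sqrt t}L\,\mathcal T(L)\,dL .
\]
Hence the three conditions of Theorem~\ref{th:main} are equivalent, respectively, to
\begin{equation}\label{eq:conditions}
\av{\varphi_1p_0}<\infty,\qquad\av{\varphi_tp_0}=o(t^{-1/2}),\qquad\av{\varphi_tp_0}=O(1/t).
\end{equation}
We have $C^{-1}e^\A p_0\le p(1)\le e^\A p_0$. The kernel of $e^\A$ is bounded by~\eqref{eq:T}. It preserves mass and has exponential moments by~\eqref{eq:modes}. Since $\varphi_t(z)\le C(\varphi_t(z')+|z-z'|^3/t)$, we obtain
\begin{equation}\label{eq:restart}
\begin{gathered}
\sup p(1)+\av{p(1)}\le C\av{p_0},\\
C^{-1}\av{\varphi_tp_0}-C\av{p_0}/t\le\av{\varphi_tp(1)}\le C\av{\varphi_tp_0}+C\av{p_0}/t .
\end{gathered}
\end{equation}
Restarting from $p(1)$ therefore preserves~\eqref{eq:conditions}. It also preserves the expansions in the theorem.

Unless otherwise stated, we assume from now on that $p_0$ is bounded and $\av{z_+p_0}<\infty$. Then
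\begin{equation}\label{eq:basic}
0\le p\le C\min\{1,e^{\alpha z}\},\qquad0\le S\le Ce^{-\delta|z|}.
\end{equation}

\subsection{Mass and first moment}

For small $\lambda>0$, let $e_\lambda=e^{-\lambda z-\theta(-\lambda)t}\psi_{-\lambda}$. By~\eqref{eq:modes}, $\frac d{dt}\av{e_\lambda p}=-\av{e_\lambda S}$, and $\av{e_\lambda p}\to0$ by~\eqref{eq:basic}. Therefore
\begin{equation}\label{eq:magic}
\av{e^{-\lambda z}\psi_{-\lambda}p_0}=\int_0^\infty\av{e_\lambda S}\,dt .
\end{equation}

\begin{lem}\label{lem:moments}
We have $\int_0^\infty|S|_0\,dt<\infty$ and $\av{p_0}=\int_0^\infty\av S\,dt$. Moreover,
\[
A:=\av{(z-\chi)p_0}-\int_0^\infty\av{(z-\chi)S}\,dt=\lim_{t\to\infty}\av{z_+p(t)}
\]
is positive, and $A\ge\frac12\av{z_+p_0}-C$. The constant $C$ depends on the datum only through upper bounds for $\sup w_0$, $\sup p_0$ and $\av{p_0}$.
\end{lem}

\begin{proof}
Since $\frac d{dt}\av p=-\av S$, we have $\int_0^\infty\av S\le\av{p_0}$. For $z\ge-t^{1/4}$ and $\lambda\le\lambda_0$ small,
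\begin{equation}\label{eq:elambda}
e_\lambda\le\exp\big(C\lambda+\lambda t^{1/4}-\sigma\lambda^2t/2\big)\le1+C\lambda^{2/3}.
\end{equation}
For $z<-t^{1/4}$ we have $(e_\lambda-1)_+S\le C\lambda e^{-\delta|z|/4}$, which is integrable over this region. Hence $\int_0^\infty\av{(e_\lambda-1)_+S}\le C\lambda^{2/3}$. Letting $\lambda\to0$ in~\eqref{eq:magic} gives $\av{p_0}=\int_0^\infty\av S$.

Subtracting~\eqref{eq:magic} from this identity, we find
\[
\int_0^\infty\av{(1-e_\lambda)_+S}\,dt\le C\av{\min\{1,\lambda(1+z_+)\}p_0}+C\lambda^{2/3}.
\]
By the first inequality in~\eqref{eq:elambda}, $1-e_\lambda\ge1/C$ when $t\ge\lambda^{-2}$ and $|z|\le t^{1/4}$. Multiply by $\lambda^{-3/2}$ and integrate over $(0,\lambda_0)$. This gives
\[
\int_0^\infty t^{1/4}\av{S\,\mathbf 1_{|z|\le t^{1/4}}}\,dt\le C\av{(1+z_+)^{1/2}p_0}+C .
\]
By~\eqref{eq:basic}, the region $|z|>t^{1/4}$ contributes at most $C$ to $\int_0^\infty|S|_0$. So $\int_0^\infty|S|_0$ obeys the same bound, and the lower bound on $A$ follows. By~\eqref{eq:modes}, $A=\lim\av{(z-\chi)p(t)}$. Since $\av{p(t)}\to0$ and $p\le Ce^{\alpha z}$, this limit equals $\lim\av{z_+p(t)}$.

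The lower bound shows that $\tilde A>0$ when the datum $\tilde p_0$ is a fixed compactly supported bump translated far to the right. For any nontrivial datum, $p(1)\ge\eps\tilde p_0$ for some $\eps\in(0,1)$. As $q$ is nondecreasing, $\eps\tilde p$ is a subsolution. Hence $A\ge\eps\tilde A>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(i)}

We set $\beta_0(t)=\frac1\alpha\log(c_\sigma At^{-3/2})$ and prove that
\begin{equation}\label{eq:conv}
t^{3/2}\sup_{z,y}e^{-\delta(z-\beta_0(t))}\,|p(t)-P_{\beta_0(t)}|\longrightarrow0 .
\end{equation}
Throughout this subsection, $t$ is large and $\xi=t^{1/10}$.

\medskip\noindent\emph{Step 1. Comparison with a fixed wave.}
Let $\beta=O(\log t)$. Suppose that $p\le P_\beta$ on $\{z=\xi\}$ during the time interval $[t-\xi^{5/2},t]$. We claim that
\begin{equation}\label{eq:frozen}
p(t)\le P_\beta+e^{-t^{1/25}}\qquad\text{for }|z|\le\xi .
\end{equation}
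The analogous statement holds for lower bounds.

Indeed, $Z=p-P_\beta$ solves $Z_t=\A Z-\tilde qZ$ with $\tilde q\ge0$. Moreover, $|Z|\le t^C$ for $|z|\le\xi$, and $|Z|\le Ce^{-\alpha\xi}$ at $z=-\xi$. Let $k=1/\xi$, and let $\tau$ be the time elapsed since $t-\xi^{5/2}$. The function $\mathrm{Re}(e^{ikz+\tau\theta(-ik)}\psi_{-ik})$ solves the linear equation. For $|z|\le\xi$ and $\tau\le\xi^{5/2}$ its phase is at most $1+o(1)$ in absolute value, so it is comparable to $e^{-\sigma\tau/\xi^2}$. A multiple of order $t^C$ of this function, plus $Ce^{-\alpha\xi}$, therefore dominates $Z$. This proves the claim.

\medskip\noindent\emph{Step 2. Decay of the sink.}
Suppose that $\|S(t)\|_0=O(t^{-\vartheta})$. By~\eqref{eq:basic}, this is true for $\vartheta=0$. We have $p(s,\xi,y)=\Df^0_{\xi+\chi(y)}p(s)(y)+O(e^{-\alpha\xi})$. Apply Duhamel's formula to the right-hand side. We use~\eqref{eq:K2} and Lemma~\ref{lem:moments} for times up to $s/2$, and~\eqref{eq:K1} afterwards. For $s\in[t-\xi^{5/2},t]$ we obtain
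\begin{equation}\label{eq:outer1}
p(s,\xi,y)=(\xi+\chi(y))\Big(J^0_sp_0-\int_0^{s/2}J^0_{s-s'}S(s')\,ds'\Big)+O\big(\xi^3t^{-5/2}+t^{-\vartheta}\log t\big).
\end{equation}
By~\eqref{eq:K3}, dominated convergence and Lemma~\ref{lem:moments}, the difference in large parentheses equals $(c_\sigma A+o(1))t^{-3/2}$. The term in $\chi_0$ disappears because $\av{p_0}=\int_0^\infty\av S$.

Thus Step~1 applies with $e^{\alpha\beta}=K(t^{-3/2}+t^{-\vartheta-1/10}\log t)$ and $K$ large. The sink is a nondecreasing Lipschitz function of $p$, and $\|\Sigma_\beta\|_0\le Ce^{\alpha\beta}(1+|\beta|)$. Using~\eqref{eq:basic} for $|z|>\xi$, we get
\[
\|S(t)\|_0\le C(t^{-3/2}+t^{-\vartheta-1/10})\log^2t .
\]
After finitely many iterations we reach $\vartheta=29/20$.

\medskip\noindent\emph{Step 3. Convergence near the front.}
With this $\vartheta$, \eqref{eq:outer1} reads $p(s,\xi,y)=(1+o(1))\,\xi e^{\alpha\beta_0(t)}$. For each $\eps>0$, Step~1 then gives
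\begin{equation}\label{eq:sandwich}
P_{\beta_0(t)-\eps}-e^{-t^{1/25}}\le p(t)\le P_{\beta_0(t)+\eps}+e^{-t^{1/25}}\qquad\text{for }|z|\le\xi .
\end{equation}
We use this for $-t^{1/30}\le z\le\xi$, and~\eqref{eq:basic} elsewhere, to obtain~\eqref{eq:conv}. In particular, $w-\Phi(z-\beta_0(t),y)\to0$ uniformly in $z\ge\beta_0(t)-L$, for every $L$.

\medskip\noindent\emph{Step 4. Behind the front.}
The solutions issued from $KW^*$ with $K>1$, and from $\eps'W^*$ with $0<\eps'<1$, converge monotonically and uniformly to $W^*$. The first one bounds $w$ from above if $K$ is large. Call the second one $\underline w$.

Given $\eps>0$, choose $L$ and $t_0$ so that $w\ge(1-\eps)W^*$ at $x=0$ and at $x=ct+\beta_0(t)-L$, for all $t\ge t_0$. This is possible by Step~3 and by Theorem~\ref{th:BGT}, applied to a smaller compactly supported datum. For small $\eps'$, the subsolution $(1-\eps)\underline w(t-t_0)$ lies below $w$ between these two boundaries. This proves the uniform convergence on $x\ge0$, with $x_\infty=\frac1\alpha\log(c_\sigma A)$. The expansion of $X(t)$ follows.

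\medskip\noindent\emph{Step 5. Infinite first moment.}
Suppose now that $\av{z_+p_0}=\infty$. For each $n$ there is a datum $0\le p_0^n\le p_0$, compactly supported in $\{z>n\}$, with $\av{p_0^n}\le1$ and $\av{z_+p_0^n}\ge n$. By~\eqref{eq:restart} and Lemma~\ref{lem:moments} applied to $p^n(1)$, the corresponding constants $A_n$ tend to infinity. By comparison, $X(t)-X_0(t)\to+\infty$. \qed

\section{Dependence of the position on the tail of the datum}\label{sec:fine}

We call a $C^1$ function $\beta(t)$ \emph{admissible} if $\beta-\beta_0\to0$ and $\dot\beta=O(1/t)$. For such a function we set
\[
\zeta=z-\beta(t),\qquad Z=p-P_{\beta(t)},\qquad\varrho(t)=t^{3/2}\sup_{z,y}e^{-\delta\zeta}|Z| .
\]
By~\eqref{eq:conv}, $\varrho\to0$. We have $|w-\Phi(\zeta,y)|\le C\varrho\,e^{-(\alpha-\delta)\zeta}$. Since $\Phi_z<0$, it follows that
\begin{equation}\label{eq:level}
X(t)=ct+\beta(t)+\zeta_\ell+O(\varrho(t)),\qquad\text{where }\Phi(\zeta_\ell,y_0)=\ell .
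\end{equation}

Write $S-\Sigma_{\beta(t)}=\tilde qZ$. The monotonicity of $q$ gives $\tilde q\ge q(y,\Phi(\zeta,y))$. By~\eqref{eq:sandwich} and~\eqref{eq:basic}, $w\le Ce^{-\alpha\zeta_+/2}$, so $\tilde q\le Ce^{-2\delta\zeta_+}$. Therefore
\begin{equation}\label{eq:deltaS}
|S-\Sigma_{\beta(t)}|\le Ct^{-3/2}\varrho(t)e^{-\delta|\zeta|}.
\end{equation}
In particular $S\le Ct^{-3/2}e^{-\delta|\zeta|}$ and $\av{p(t)}=\int_t^\infty\av S=O(t^{-1/2})$.

With $J_\tau=J_\tau^{\beta(t)}$, we define the \emph{defect} $\mathfrak a(t)$ of $\beta$ by
\begin{equation}\label{eq:defect}
t^{-3/2}\mathfrak a(t)=J_{t/2}\,p(t/2)-\int_0^{t/2}J_\tau\big[\Sigma_{\beta(t-\tau)}-\Sigma_{\beta(t)}\big]d\tau+\int_{t/2}^\infty J_\tau\Sigma_{\beta(t)}\,d\tau-e^{\alpha\beta(t)} .
\end{equation}
It controls the whole error, in the following sense.

\begin{prop}\label{prop:criterion}
Let $\beta$ be admissible. Let $\mathsf E(t)\ge1/t$ satisfy $\mathsf E(s)\le16\,\mathsf E(t)$ for $t/4\le s\le t$ and $t$ large. If $\mathfrak a=O(\mathsf E)$, then $\varrho=O(\mathsf E)$.
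\end{prop}

\begin{proof}
\emph{Step 1. Ahead of the front.}
Let $\Df=\Df_\xi^{\beta(t)}$, with any $\xi\ge1$. Duhamel's formula on $[t/2,t]$ and~\eqref{eq:slope} give
\[
\Df Z(t)=\Df e^{t\A/2}p(t/2)-\int_0^{t/2}\Df e^{\tau\A}\big[S(t-\tau)-\Sigma_{\beta(t)}\big]d\tau+\int_{t/2}^\infty\Df e^{\tau\A}\Sigma_{\beta(t)}\,d\tau-\xi e^{\alpha\beta(t)} .
\]
By~\eqref{eq:K1} and~\eqref{eq:deltaS}, replacing $S(t-\tau)$ by $\Sigma_{\beta(t-\tau)}$ costs $O(t^{-3/2}\log(2\xi)\sup_{[t/2,t]}\varrho)$. Next, $|p(t/2)|_{\beta(t)}$ is bounded, and
\[
\|\Sigma_{\beta(t-\tau)}-\Sigma_{\beta(t)}\|_{\beta(t)}\le C\tau t^{-5/2}\qquad\text{for }\tau\le t/2 .
\]
So, by~\eqref{eq:K2}, replacing $\Df e^{\tau\A}$ by $\xi J_\tau$ everywhere costs $O(\xi^3t^{-5/2})$. The value of $Z$ at the left point in $\Df Z$ is $O(t^{-3/2}\varrho(t))$. We conclude that, for $\zeta\ge2+\max|\chi|$,
\begin{equation}\label{eq:outer2}
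t^{3/2}|Z|\le C\Big(\zeta|\mathfrak a(t)|+\frac{\zeta^3}t+\log\zeta\,\sup_{[t/2,t]}\varrho\Big).
\end{equation}

\emph{Step 2. A strict supersolution.}
Fix a large $L$; constants depending on $L$ are denoted $C_L$. The function $b+2aH_z/H=c+2a\Phi_z/\Phi$ is bounded, and tends to $c$ as $z\to-\infty$. Since $\delta a\le c/4$, there is a smooth function $\upsilon(z)>0$, with $\upsilon'=-\delta\upsilon$ near $-\infty$, such that
\[
a\upsilon'+(c+2a\Phi_z/\Phi)\upsilon\ge c\upsilon/4\qquad\text{on }(-\infty,L]\times E .
\]
It suffices to take $\upsilon'/\upsilon\ge-\delta$ everywhere, and large where $c+2a\Phi_z/\Phi<c/2$. Let $h(z)=1+\int_z^L\upsilon$. On $(-\infty,L]$, both $h$ and $\upsilon$ are comparable to $e^{-\delta z}$. Hence, for some $\eps=\eps(L)>0$,
\[
\big(-\A+q(y,\Phi)\big)(Hh)=H\big[a\upsilon'+(c+2a\Phi_z/\Phi)\upsilon\big]\ge2\eps Hh .
\]
As $h$ depends only on $z$, the product $Hh$ satisfies the coupling condition on $\partial\omega$.

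\emph{Step 3. The region $\zeta\le L$.}
We work at times $s\in[t/2,t]$, with $\zeta=z-\beta(s)$. There,
\[
|Z_s-\A Z+\tilde qZ|=|\partial_sP_{\beta(s)}|\le CP_{\beta(s)}/t,\qquad|Z|\le C_LP_{\beta(s)} .
\]
Let $\eta\le C_L$ be the supremum of $|Z|/P_{\beta(s)}$ on the boundary $\zeta=L$ over these times. By Step~2 and $\tilde q\ge q(y,\Phi)$, the function
\[
P_{\beta(s)}\Big\{\eta+K\big(t^{-1}+e^{-\eps(s-t/2)}\big)h(\zeta)\Big\}
\]
is a supersolution for both $Z$ and $-Z$, provided $K=K(L)$ and then $t$ are large. It dominates $|Z|$ on the parabolic boundary, hence in the whole region. At time $t$ we get
\[
t^{3/2}e^{-\delta\zeta}|Z|\le C\eta+C_L/t\qquad\text{for }\zeta\le L .
\]
We use~\eqref{eq:outer2} to bound $\eta$ and to treat $\zeta\ge L$. This yields, with $C$ independent of $L$,
\[
\varrho(t)\le C\sup_{[t/2,t]}|\mathfrak a|+\frac{C_L}t+\frac{C\log L}L\sup_{[t/4,t]}\varrho .
\]
Choose $L$ so that $C\log L/L\le1/32$. For large $t_0$, the finite quantity $M(T)=\sup_{[t_0/4,T]}\varrho/\mathsf E$ then satisfies $M(T)\le\max\{M(t_0),\,C'+M(T)/2\}$. Hence it is bounded.
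\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(ii)}

Let
\[
R(t)=\av{z_+(1-e^{-z^2/4\sigma t})p_0}.
\]
This function is comparable to $\av{\varphi_tp_0}$. It decreases to $0$, the product $tR(t)$ is nondecreasing, and $t|R'|\le R$. We prove that, for every $\eps\in(0,1/2)$,
\begin{equation}\label{eq:first}
X(t)=X_0(t)+x_0-\frac{B_1}{\sqrt t}-(1+o(1))\frac{R(t)}{\alpha A}+O(t^{-1+\eps}).
\end{equation}
In view of~\eqref{eq:conditions} and part (i), this implies part (ii).

\medskip\noindent\emph{Step 1. A formula for the defect.}
Let $\beta$ be admissible and $\zeta=z-\beta(t)$. Define
\begin{align*}
\tilde G_t(s)&=\av{(\zeta-\chi-\chi_0)S(s)},\\
G_t(s)&=\av{(\zeta-\chi-\chi_0)\Sigma_{\beta(s)}}=e^{\alpha\beta(s)}\big[\sigma(\beta(s)-\beta(t))+k_1\big],
\end{align*}
where $k_1=\av{(z-\chi-\chi_0)\Sigma}$. Define also
\begin{align*}
\F_t[\tilde G,G]={}&\int_0^{t/2}\Big(\big(1-\tfrac st\big)^{-3/2}-1\Big)\tilde G(s)\,ds-\int_{t/2}^\infty\tilde G(s)\,ds\\
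&+t^{3/2}\int_{t/2}^t\frac{G(s)-G(t)}{(t-s)^{3/2}}\,ds-2\sqrt2\,t\,G(t).
\end{align*}
In~\eqref{eq:defect} we write $J_{t/2}\,p(t/2)=J_tp_0-\int_0^{t/2}J_{t-s}S(s)\,ds$ and insert~\eqref{eq:K3}. Since $|\rho_\tau|\le C(1+|\zeta|)^3/\tau$, the contribution of $\rho_\tau$ to the two integrals in~\eqref{eq:defect} is $O(t^{-5/2})$. The same holds for the times $\tau\le1$. By Lemma~\ref{lem:moments}, $\av{(\zeta-\chi-\chi_0)p_0}=A+\int_0^\infty\tilde G_t$. Hence
\begin{equation}\label{eq:a}
\mathfrak a(t)=-t^{3/2}e^{\alpha\beta(t)}+c_\sigma\big\{A-R(t)-\F_t[\tilde G_t,G_t]+\mathcal E(t)\big\}+O(1/t),
\end{equation}
where
\[
\mathcal E(t)=R(t)+\av{\rho_t(\zeta,y)p_0}-\int_0^{t/2}\big(1-\tfrac st\big)^{-3/2}\av{\rho_{t-s}(\zeta,y)S(s)}\,ds .
\]

The integral in $\mathcal E$ is $O(t^{-1}\log^3t)$. The derivative of $z(1-e^{-z^2/4\sigma t})$ is $O(\min\{1,z^2/t\})$. So, by~\eqref{eq:K4},
\[
|R(t)+\av{\rho_tp_0}|\le C\log t\;\av{\min\{1,(z^2+\log^2t)/t\}\,p_0}.
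\]
Splitting at $z=t^{\eps/3}$, we obtain
\begin{equation}\label{eq:Eeps}
\mathcal E=O(\mathsf E_\eps),\qquad\mathsf E_\eps(t):=t^{-1+\eps}+t^{-\eps/4}R(t).
\end{equation}

\medskip\noindent\emph{Step 2. The main term.}
For $G(s)=s^{-3/2}(s/t)^\eta$ with $|\eta|<1/2$, the expression $\F_t[G,G]$ is the analytic continuation of Euler's Beta integral:
\[
\F_t[G,G]=t^{-1/2}\,\frac{\Gamma(\eta-\frac12)\Gamma(-\frac12)}{\Gamma(\eta-1)} .
\]
At $\eta=0$ this vanishes and has derivative $-4\pi t^{-1/2}$. Therefore
\begin{equation}\label{eq:G0}
G^0_t(s):=c_\sigma As^{-3/2}\Big(k_1-\frac{3\sigma}{2\alpha}\log\frac st\Big)\qquad\text{satisfies}\qquad\F_t[G^0_t,G^0_t]=\frac{\alpha AB_1}{\sqrt t}.
\end{equation}

\medskip\noindent\emph{Step 3. Conclusion.}
We choose the admissible function $\beta$ given, for large $t$, by
\[
e^{\alpha\beta(t)}=c_\sigma t^{-3/2}\big(A-R(t)-\alpha AB_1t^{-1/2}\big).
\]
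Let $\mathsf u(s)=R(s)+s^{-1/2}+\sup_{[s,\infty)}\varrho$, which is nonincreasing. By~\eqref{eq:deltaS},
\begin{align*}
|\tilde G_t-G^0_t|&\le Cs^{-3/2}\,\mathsf u(\min\{s,t\})\log(s+t)&&\text{for }s\ge1,\\
|G_t-G_t^0|+t\,|\partial_s(G_t-G^0_t)|&\le Ct^{-3/2}\,\mathsf u(t/2)&&\text{for }t/2\le s\le t .
\end{align*}
The times $s\le1$ contribute $O(t^{-1}\log t)$ to the difference of the two values of $\F_t$. Thus~\eqref{eq:a}--\eqref{eq:G0} give
\[
|\mathfrak a(t)|\le C\mathsf E_\eps(t)+\frac{C\log t}t\int_1^ts^{-1/2}\,\mathsf u(s)\,ds .
\]
As $\mathsf u$ is bounded, Proposition~\ref{prop:criterion} first gives $\varrho=O(t^{-1/2}\log t+R)$. We insert this bound back into $\mathsf u$. Using $R(s)\le tR(t)/s$ for $t^\eps\le s\le t$, we have
\[
\int_1^ts^{-1/2}R(s)\,ds\le Ct^{\eps/2}+Ct^{1-\eps/2}R(t).
\]
Hence $\mathfrak a=O(\mathsf E_\eps)$. A second application of Proposition~\ref{prop:criterion} yields
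\begin{equation}\label{eq:rho}
\varrho=O\big(t^{-1+\eps}+t^{-\eps/4}R(t)\big).
\end{equation}
Now~\eqref{eq:first} follows from~\eqref{eq:level}. \qed

\subsection{Proof of Theorem~\ref{th:main}(iii)}

A finite third moment gives $R=O(1/t)$. The expansion in (iii) gives $R=O(t^{-1+\eps})$ for every $\eps>0$, by part (i) and~\eqref{eq:first}. For both implications we may therefore assume the latter bound. In particular $\av{|z|^{5/2}p_0}<\infty$.

Let $\beta_*(t)=\beta_0(t)-B_1t^{-1/2}$. By~\eqref{eq:deltaS} and~\eqref{eq:rho},
\begin{equation}\label{eq:Sstar}
S(s)=\Sigma_{\beta_*(s)}+O\big(s^{-5/2+\eps}e^{-\delta|z-\beta_0(s)|}\big).
\end{equation}
We first obtain the form of the expansion, and then its coefficient.

\begin{lem}\label{lem:form}
There is a polynomial $Q$ such that $\varrho=O(1/t)$ for
\begin{equation}\label{eq:beta2}
\beta(t)=\beta_*(t)-\frac{R(t)}{\alpha A}+\frac{Q(\log t)}t .
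\end{equation}
\end{lem}

\begin{proof}
Let $\beta$ be as in~\eqref{eq:beta2}, with $Q$ arbitrary for the moment. We say that a function is \emph{of logarithmic type} if it equals $Q_1(\log t)/t+O(1/t)$ for a polynomial $Q_1$ independent of $Q$. We show that $\mathcal E$ and $\F_t[\tilde G_t-G^0_t,G_t-G^0_t]$ are of this type.

By~\eqref{eq:K4}, $\rho_\tau=\mathcal P_3(\zeta,y)/\tau+O((1+|\zeta|)^5/\tau^2)$, where $\mathcal P_3=\mathcal P-\zeta^3/4\sigma$. So the integral in $\mathcal E$ equals
\[
\frac1t\int_0^\infty\av{\mathcal P_3(z-\beta(t),y)S(s)}\,ds+O(t^{-5/4}).
\]
The derivative of $z(1-e^{-z^2/4\sigma t})$ is $3z^2/(4\sigma t)+O(|z|^{5/2}t^{-5/4})$. Using this, \eqref{eq:K4} and the moment of order $5/2$, we get
\[
R(t)+\av{\rho_tp_0}=\frac1t\Big\langle\Big(\frac{z^3-\zeta^3}{4\sigma}+\mathcal P(\zeta,y)\Big)p_0\Big\rangle+O(1/t).
\]
The leading terms in both formulas are fixed polynomials in $\beta(t)=\beta_0(t)+O(t^{-1/2})$, divided by $t$. Thus $\mathcal E$ is of logarithmic type.

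Next, \eqref{eq:Sstar} gives
\[
\tilde G_t(s)-G^0_t(s)=\mathbf 1_{s\ge1}\,s^{-2}\Big(k_2\log\frac st+k_3\Big)+g_1(s)+g_2(s)\log t+O(t^{-1/2}s^{-3/2}).
\]
Here $k_2,k_3,g_1,g_2$ do not depend on $t$ or $Q$. Moreover, $g_i=O(s^{-5/2+\eps})$ at infinity and $sg_i$ is integrable near $0$. On $[t/2,t]$ we have $|G_t-G_t^0|+t|\partial_s(G_t-G_t^0)|\le Ct^{-2}$. Hence the last three terms of $\F_t[\tilde G_t-G^0_t,G_t-G^0_t]$ are $O(1/t)$. In the first term we use $(1-s/t)^{-3/2}-1=3s/(2t)+O(s^2/t^2)$, and we find
\[
\frac3{2t}\Big[\int_1^{t/2}\Big(k_2\log\frac st+k_3\Big)\frac{ds}s+\int_0^\infty s\,(g_1+g_2\log t)\,ds\Big]+O(1/t).
\]
This is of logarithmic type.

Finally,
\[
t^{3/2}e^{\alpha\beta}=c_\sigma\big(A-R-\alpha AB_1t^{-1/2}+\alpha A\,Q(\log t)/t\big)+O(1/t).
\]
By~\eqref{eq:a} and~\eqref{eq:G0}, $\mathfrak a+c_\sigma\alpha A\,Q(\log t)/t$ is therefore of logarithmic type. We choose $Q$ so that $\mathfrak a=O(1/t)$ and apply Proposition~\ref{prop:criterion}.
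\end{proof}

\begin{lem}\label{lem:laplace}
Suppose that $\varrho=O(1/t)$ for $\beta=\beta_*+Q(\log t)/t$, where $Q$ is a polynomial. Then $\av{z_+^3p_0}<\infty$ if and only if $Q(\log t)-B_2\log t$ is constant.
\end{lem}

\begin{proof}
Call a function of $\lambda\downarrow0$ \emph{regular} if it equals a polynomial plus $O(\lambda^3)$. We show that each of the two properties is equivalent to the regularity of~\eqref{eq:magic}.

\medskip\noindent\emph{Step 1. The left-hand side.}
The second moment of $p_0$ is finite. So the left-hand side of~\eqref{eq:magic} differs by a regular function from
\[
\av{(e^{-\lambda z}-1+\lambda z-\lambda^2z^2/2)\,\mathbf 1_{z>0}\,p_0}.
\]
This quantity is $o(\lambda^2)$ and its integrand is nonpositive. By Fatou's lemma and Taylor's formula, it is regular if and only if $\av{z_+^3p_0}<\infty$.

\medskip\noindent\emph{Step 2. Negligible terms on the right-hand side.}
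Let $\Theta=\theta(-\lambda)$. Suppose that a function $F$ satisfies
\begin{equation}\label{eq:F}
|\partial_\lambda^jF(t,\lambda)|\le Ct^{-5/2+C\lambda}(1+\log t)^j\qquad\text{for }j\le3,\ t\ge1,\ 0\le\lambda\le\lambda_0 .
\end{equation}
We claim that $\int_1^\infty e^{-\Theta t}F\,dt$ is regular. Subtract from the integrand its Taylor polynomial of order two at $\lambda=0$, whose coefficients are integrable in $t$. For $t\le\lambda^{-2}$, the difference is $O(\lambda^3t^{-3/2}(1+\log t)+\lambda^4t^{-1/2})$. For $t\ge\lambda^{-2}$, it is $O(\lambda^2t^{-3/2})$. Its integral is thus $O(\lambda^3)$, as claimed.

By~\eqref{eq:deltaS}, the function $\av{e^{-\lambda z}\psi_{-\lambda}(S-\Sigma_{\beta(t)})}$ satisfies~\eqref{eq:F}. Moreover,
\[
\av{e^{-\lambda z}\psi_{-\lambda}\Sigma_\beta}=e^{(\alpha-\lambda)\beta}\av{e^{-\lambda z}\psi_{-\lambda}\Sigma},
\]
and the last factor is analytic and equal to $\sigma$ at $\lambda=0$. With $\eta=3\lambda/(2\alpha)$, we have
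\[
e^{(\alpha-\lambda)\beta(t)}=(c_\sigma A)^{1-\lambda/\alpha}\,t^{\eta-3/2}\Big[1-(\alpha-\lambda)\frac{B_1}{\sqrt t}+(\alpha-\lambda)\frac{Q(\log t)}t\Big]+F(t,\lambda),
\]
where $F$ again satisfies~\eqref{eq:F}. The times $t\le1$ contribute an analytic function to~\eqref{eq:magic}.

\medskip\noindent\emph{Step 3. The singular part.}
We apply the identity
\[
\int_1^\infty e^{-\Theta t}t^{\varsigma-1}\,dt=\Gamma(\varsigma)\Theta^{-\varsigma}-\sum_{n\ge0}\frac{(-\Theta)^n}{n!\,(n+\varsigma)}
\]
at $\varsigma=\eta-\frac12$ and $\varsigma=\eta-1$, and its derivatives in $\varsigma$ at $\varsigma=\eta-\frac32$. The series are analytic in $\lambda$, because $\Theta/\eta$ is. Hence~\eqref{eq:magic} is regular if and only if the following function is:
\begin{equation}\label{eq:singular}
\Theta^{-\eta}\,Y(\lambda)+(\alpha-\lambda)\,Q(\partial_\varsigma)\big[\Gamma(\varsigma)\Theta^{-\varsigma}\big]_{\varsigma=\eta-3/2},
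\end{equation}
where
\[
Y(\lambda)=\Gamma(\eta-\tfrac12)\,\Theta^{1/2}-(\alpha-\lambda)B_1\,\Gamma(\eta-1)\,\Theta .
\]
With $\gamma$ denoting Euler's constant, we have
\begin{gather*}
\Gamma(\eta-\tfrac12)=-2\sqrt\pi\,\big(1+(2-\gamma-2\log2)\eta+O(\eta^2)\big),\\
\Gamma(\eta-1)=-\eta^{-1}\big(1+(1-\gamma)\eta+O(\eta^2)\big),\qquad\Theta=\sigma\lambda^2\big(1-\sigma_3\lambda/\sigma+O(\lambda^2)\big).
\end{gather*}
The terms of order $\lambda$ in $Y$ cancel, and
\[
Y=Y_2\lambda^2+O(\lambda^3),\qquad Y_2=-\frac{\sqrt{\pi\sigma}}\alpha\Big(5-6\log2+\frac{\alpha\sigma_3}\sigma\Big).
\]
Set $\mathsf l=-\log\Theta$. Since $\Gamma(-\frac32)=\frac43\sqrt\pi$, the function~\eqref{eq:singular} equals
\[
Y_2\lambda^2+\lambda^3\Big(\frac{3Y_2}{2\alpha}\,\mathsf l+\frac{4\sqrt\pi}3\,\alpha\sigma^{3/2}\,\tilde Q(\mathsf l)\Big)+O(\lambda^3),
\]
where $\tilde Q$ is a polynomial with the same leading term as $Q$. This is regular if and only if $Q$ is affine with slope
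\[
-\frac{9Y_2}{8\sqrt\pi\,\alpha^2\sigma^{3/2}}=B_2 .\qedhere
\]
\end{proof}

We can now conclude. Note that changing $\beta$ by $O(1/t)$ does not affect the property $\varrho=O(1/t)$.

Suppose that the third moment is finite. Then $R=O(1/t)$, so the term in $R$ may be dropped from~\eqref{eq:beta2}. By Lemmas~\ref{lem:form} and~\ref{lem:laplace}, $\varrho=O(1/t)$ for $\beta=\beta_*+B_2\log t/t$. This gives the estimate on the profile and, by~\eqref{eq:level}, the expansion of $X(t)$.

Conversely, suppose that $X(t)$ has this expansion. By~\eqref{eq:level}, the function in~\eqref{eq:beta2} equals $\beta_*+B_2\log t/t+O(1/t)$. Lemma~\ref{lem:laplace} then applies with $Q(\log t)=B_2\log t$, and shows that the third moment is finite. The proof of Theorem~\ref{th:main} is complete. \qed

\end{document}
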